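\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Hartshorne's conjecture for arrangement schemes]
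{Hartshorne's conjecture for codimension two schemes arising from arrangements in $\mathbb P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartshorne's conjecture predicts that in a projective space of large dimension every local complete intersection of codimension two is a complete intersection. We prove this for unions of linear spaces in $\PP^n$, provided no point lies on more than $2^{\lfloor (n+2)/6\rfloor}$ of them. There is no restriction on the degree, the total number of components or the characteristic, and the components may carry multiple structures of the kind found in Jacobian schemes of hyperplane arrangements. If the scheme is locally cut out by two products of linear forms, then $n\ge5$ suffices. Sixteen planes in $\PP^4$ show that this last bound is sharp. We also show that for $n\ge3$ an arrangement of two or more hypersurfaces with smooth pairwise intersections is never free, unless it consists of hyperplanes.
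\end{abstract}

\maketitle

\section{Introduction}

Unions of codimension two linear spaces appear as singular loci of hyperplane arrangements and as degenerations of smooth varieties. Their local structure can be read off from smaller unions of the same kind, but their global homological properties are hard to predict. In this paper we show that in high dimension the local structure often forces the strongest global conclusion.

Let $S=K[x_0,\dots,x_n]$, with $K$ algebraically closed. Migliore, Nagel and Schenck \cite{MNS} studied the Jacobian ideal $J$ of a hyperplane arrangement through its radical and through $J^{top}$, the intersection of its height two primary components. Migliore and Nagel \cite{MN} did the same for hypersurface arrangements. Both papers give conditions under which these unions of complete intersections are arithmetically Cohen-Macaulay (ACM). For hyperplanes, each primary component of $J^{top}$ is generated by polynomials in two linear forms \cite[Proposition 4.1]{MN}. We call any codimension two scheme with components of this kind an \emph{arrangement scheme} (Definition \ref{def:scheme}).

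Suppose now that such a scheme is a complete intersection near each of its points, and not only generically. Must it be ACM, or even a complete intersection? This is an instance of a central problem on subschemes of codimension two. Hartshorne \cite{H} conjectured that rank two bundles on $\PP^n$ split for $n\ge7$. By the Serre correspondence, this says that every subcanonical local complete intersection of codimension two in $\PP^n$ is a complete intersection. The classical results of Barth and Van de Ven \cite{BV}, Ran \cite{R}, and Holme and Schneider \cite{HS} give this conclusion for smooth varieties of small degree. For example, over $\mathbb C$ it holds in degree less than $(n-1)(n+5)$ by \cite{HS}. For arrangement schemes we can dispense with any bound on the degree, at the cost of an exponential bound on the singularities.

\begin{theorem}\label{thm:intro}
Let $Z\subset\PP^n$, $n\ge5$, be an arrangement scheme that is a local complete intersection. Assume one of the following.
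\begin{itemize}
\item[(i)] No point lies on more than $2^{\lfloor(n+2)/6\rfloor}$ components of $Z$.
\item[(ii)] Near each of its points, $Z$ is cut out by two products of linear forms.
\end{itemize}
Then $Z$ is a complete intersection. In particular, it is ACM.
\end{theorem}

To see how much (i) allows, intersect two products of general linear forms, of any degrees. At most $n^2/4$ components pass through a point, and this is within the bound for all $n\ge58$. More generally, (i) holds for large $n$ in any class of schemes where this number grows polynomially in $n$. In (ii) the bound $n\ge5$ is best possible.

Section \ref{sec:background} fixes notation and states the results we use. Section \ref{sec:systems} contains the core of the argument. It concerns rank two bundles obtained from a split bundle by modifications along hyperplanes. If such a bundle does not split, we find a subspace of codimension at most six on which each remaining hyperplane coincides with another one. Repeating this produces exponentially many hyperplanes through a point (Theorem \ref{thm:doubling}). In Section \ref{sec:bundles} we show that $Z$ is the zero scheme of a section of a rank two bundle, whose dual restricts on each component to a bundle of this kind. Theorem \ref{thm:intro} is proved in Section \ref{sec:main}. Section \ref{sec:examples} gives counterexamples in $\PP^4$. In Section \ref{sec:jacobian} we return to Jacobian schemes, and show that the non-linear arrangements in the main theorem of \cite{MN} are never free.

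Several ingredients have antecedents. The modifications in Section \ref{sec:systems} resemble Klyachko's description of toric bundles \cite{Kl}, with an arbitrary arrangement in place of the coordinate hyperplanes. Restricting them to a subspace and applying Horrocks' theorem follows the use of Ziegler's restriction \cite{Z} by Yoshinaga \cite{Y}. Doubling arguments for linear forms that are matched modulo a subspace occur in the work of Dvir and Shpilka \cite{DS} and of Saxena and Seshadhri \cite{SS} on polynomial identities. Here the matchings come from the failure of a bundle to split.

We do not prove Hartshorne's conjecture itself. Even for arrangement schemes we have not been able to remove hypotheses (i) and (ii) altogether; see Problem \ref{prob:uniform}.

\section{Background}\label{sec:background}

The characteristic of $K$ is arbitrary except in Section \ref{sec:jacobian}. For a vector space $U$ of linear forms, $K[U]$ is the polynomial ring that it generates and $\VV(U)$ is the linear space that it defines. A vector bundle \emph{splits} if it is a direct sum of line bundles.

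\begin{definition}\label{def:scheme}
A subscheme $Z\subset\PP^n$ is an \emph{arrangement scheme} if
\[
I_Z=\fq_1\cap\dots\cap\fq_N,
\]
where $U_1,\dots,U_N$ are distinct two-dimensional spaces of linear forms, and $\fq_i$ is primary to $U_iS$ and generated by forms in $K[U_i]$. We write $Z_i$ for the scheme defined by $\fq_i$, and we call the linear spaces $\Lambda_i=\VV(U_i)$ the \emph{components} of $Z$.
\end{definition}

Every reduced union of codimension two linear spaces is an arrangement scheme.

\begin{notation}\label{not:local}
For a subspace $U\subsetneq S_1$, let $I_U\subset K[U]$ be the intersection of the ideals $\fq_i\cap K[U]$ with $U_i\subset U$. Let $Z_U$ be the scheme defined by $I_US$. It is the union of the $Z_i$ that contain $\VV(U)$, so it agrees with $Z$ at the generic point of $\VV(U)$.

A flat local extension does not change the minimal number of generators of an ideal. Hence, if $Z$ is a local complete intersection, every non-empty $Z_U$ is a complete intersection. This applies in particular to each $Z_i$.
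\end{notation}

We use three standard theorems, all valid in any characteristic.

\begin{theorem}[Serre correspondence; see \cite{A}]\label{thm:serre}
Let $Z\subset\PP^n$, $n\ge3$, be a local complete intersection of codimension two with $\omega_Z\cong\cO_Z(k)$. Then $Z$ is the zero scheme of a section of a rank two bundle $\cE$ with $c_1=k+n+1$ and $c_2=\deg Z$. One has $\cE^*|_Z\cong\cI_Z/\cI_Z^2$, and $Z$ is a complete intersection if $\cE$ splits.
\end{theorem}

\begin{theorem}[Horrocks \cite{Ho}]\label{thm:horrocks}
A vector bundle on projective space splits if its restriction to some linear subspace of dimension at least two splits.
\end{theorem}

\begin{theorem}[Grothendieck {\cite[Exp.\ XII, Corollaire 3.7]{SGA2}}]\label{thm:pic}
If a subscheme $X\subset\PP^n$ is a complete intersection of dimension at least three, then its Picard group is freely generated by $\cO_X(1)$.
\end{theorem}

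\section{Modifications of a split bundle along a hyperplane arrangement}\label{sec:systems}

In this section $V$ is a vector space of dimension $\ell\ge3$, and we work on $\PP^{\ell-1}=\Proj K[V]$. If $F$ is a graded vector space, we write $F[U]=F\otimes K[U]$ and $F[y]=F\otimes K[y]$. Our goal is Theorem \ref{thm:doubling}.

\begin{definition}\label{def:system}
A \emph{system} on $V$ consists of a two-dimensional graded vector space $F$, a finite set $\cH$ of pairwise non-proportional non-zero elements of $V$, and for each $y\in\cH$ a graded $K[y]$-submodule $M_y\subset F[y]$ of rank two. For a subspace $U\subset V$ we set
\[
M_U=\bigcap_{y\in\cH\cap U}K[U]\cdot M_y\ \subset\ F[U],
\]
the empty intersection being $F[U]$. The \emph{sheaf} $\cM$ of the system is the sheaf associated to $M_V$.
\end{definition}

The modules $M_U$ are reflexive. Thus a reflexive subsheaf of $F\otimes\cO$ that agrees with $\cM$ in codimension one is equal to $\cM$. Each $F[y]/M_y$ is killed by a power of $y$. So if $\fp$ is a prime of $K[V]$ and $\cH\cap\fp\subset U$, then
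\begin{equation}\label{eq:localize}
(M_V)_\fp=M_U\otimes_{K[U]}K[V]_\fp .
\end{equation}
It follows that $\cM$ is locally free if and only if $M_U$ is free for all $U\ne V$.

\begin{lemma}\label{lem:restrict}
Assume that $\cM$ is locally free, and let $U\subset V$ have codimension at least three. Then $\cM|_{\VV(U)}$ is the sheaf of a system on $V/U$. Its graded vector space is $F'=M_U/UM_U$, and its linear forms are the images of the elements of $\cH\setminus U$, taken up to scalars.
\end{lemma}

\begin{proof}
Put $X=\VV(U)$. The space $F'$ is two-dimensional because $M_U$ is free. The inclusion $M_V\subset M_U\otimes_{K[U]}K[V]$ restricts to a map $\cM|_X\to F'\otimes\cO_X$. By \eqref{eq:localize} this map is an isomorphism outside the hyperplanes $\VV(U+Ky)$ of $X$, for $y\in\cH\setminus U$. Its source is locally free, so it is injective.

Let $\bar y$ be the image of such a $y$ in $V/U$, and let $M'_{\bar y}$ be the image of
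\[
M_{U+Ky}\subset M_U\otimes_K K[y]\longrightarrow F'[\bar y].
\]
By \eqref{eq:localize}, $M'_{\bar y}$ generates the image of $\cM|_X$ at the generic point of $\VV(U+Ky)$. Hence $\cM|_X$ agrees in codimension one with the sheaf defined by the modules $M'_{\bar y}$. Both are reflexive, so they are equal.
\end{proof}

\begin{remark}\label{rem:normal}
If $M_y\subset yF[y]$, then replacing $M_y$ by $y^{-1}M_y$ only twists $\cM$. If $M_y=F[y]$, we may delete $y$. So after a twist, and after shrinking $\cH$, we may assume that each $F[y]/M_y$ is a non-zero cyclic module. We then call the system \emph{normalized}. In this case
\[
M_y=\{m\in F[y] : \psi_y(m)\equiv0 \bmod y^{e_y}\}
\]
for an integer $e_y\ge1$ and a homogeneous surjection $\psi_y\colon F[y]\to K[y]$.

A \emph{direction} is a non-zero homogeneous linear functional on $F$, up to scalars. The reduction of $\psi_y$ modulo $y$ is a direction, which we denote by $\pi_y$. Let $\delta\ge0$ be the difference between the degrees of the two elements of a homogeneous basis of $F$. Write elements of $F[U]$ as pairs $(p,q)$, in such a way that $\deg p=\deg q+\delta$ for homogeneous elements.

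If $\delta=0$, then $\psi_y=\pi_y$. If $\delta>0$, the only directions are the coordinates $p$ and $q$. Then either we can take $\psi_y=\pi_y$, or
\[
\psi_y=p+c_y\,y^\delta q\qquad\text{with } c_y\in K^* \text{ and } e_y>\delta .
\]
In the last case we call $y$ \emph{twisted}.
\end{remark}

In the next three lemmas the system is normalized. We call a direction $\pi$ \emph{principal on $U$} if the ideal $\pi(M_U)\subset K[U]$ is principal. Localizing as in \eqref{eq:localize} shows that a direction which is principal on $U$ is principal on every subspace of $U$.

\begin{lemma}\label{lem:bad}
Assume that $\cM$ is locally free and does not split. Then for each direction $\pi$ there is a two-dimensional subspace of $V$ on which $\pi$ is not principal.
\end{lemma}

\begin{proof}
The ideal sheaf $\pi(\cM)$ is not invertible. Otherwise $\cM$ would be an extension of line bundles, and it would split since $\ell\ge3$. This ideal sheaf is locally generated by two elements. After we remove their common factor, it therefore defines a non-empty scheme of codimension two. Let $\fp$ be a generic point of that scheme, and let $U$ be the span of $\cH\cap\fp$. Then $\dim U\le2$, and $\pi(M_U)$ is not principal by \eqref{eq:localize}. This forces $\dim U=2$.
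\end{proof}

\begin{lemma}\label{lem:three}
Assume that $\delta=0$, that $M_U$ is free and that $\cH\cap U\neq\emptyset$. If three distinct directions are principal on $U$, then the two generators of $M_U$ have different degrees.
\end{lemma}

\begin{proof}
Place $F$ in degree zero. For a direction $\pi$, let $g_\pi$ be the product of the forms $y^{e_y}$ with $y\in\cH\cap U$ and $\pi_y=\pi$. Localizing at the primes of height one, we see that $g_\pi$ is the greatest common divisor of $\pi(M_U)$, and that $\prod_\pi g_\pi$ is the determinant of the inclusion $M_U\subset F[U]$.

Suppose that both generators have degree $\alpha$. Then $\sum_\pi\deg g_\pi=2\alpha$, and this number is positive. If $\pi$ is principal on $U$, then $\pi(M_U)=(g_\pi)$, so $\deg g_\pi=\alpha$. This can happen for at most two directions.
\end{proof}

The following lemma is the key step.

\begin{lemma}\label{lem:match}
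Let $U\subset V$ and $y\in\cH\setminus U$. Assume that $M_{U+Ky}$ is free and that $\pi_y$ is not principal on $U$. Then $U+Ky$ contains an element of $\cH\setminus U$ other than $y$.
\end{lemma}

\begin{proof}
Assume that there is no such element. We will show that $\fa=\pi_y(M_U)$ is principal. Put $A=K[U]$ and $e=e_y$. The module $M_U$ is free, by localization of $M_{U+Ky}$. By our assumption, $M_{U+Ky}$ is the kernel of the map
\[
\psi_y\colon M_U\otimes_KK[y]\longrightarrow A[y]/(y^e).
\]
So its image $N$ has projective dimension at most one over $A[y]$. Since $N$ is finite over $A$, it is a maximal Cohen-Macaulay $A$-module, hence a free one. Consider the ideal
\[
\fc=\{w\in A : wy^{e-1}\in N\}.
\]
It contains $\fa$. It is isomorphic to the kernel of the map $N\to A[y]/(y^{e-1})$ of free $A$-modules, so it is reflexive. Therefore $\fc=(w)$ for a form $w\neq0$.

If $y$ is not twisted, then $N=\bigoplus_{j<e}\fa\,y^j$. Thus $\fa=\fc$ and we are done.

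Now let $y$ be twisted, so that $\delta>0$ and $\pi_y=p$. Choose a homogeneous element $\sum_j(p_j,q_j)y^j$, with $(p_j,q_j)\in M_U$, that maps to $wy^{e-1}$. Then
\[
w=p_{e-1}+c_y\,q_{e-1-\delta}.
\]
If $p_{e-1}\ne0$, it is an element of $\fa\subset(w)$ of the same degree as $w$, and $\fa=(w)$. So assume that $p_{e-1}=0$. Then $M_U$ contains a homogeneous element whose second coordinate is $w$. Its first coordinate lies in $\fa\subset(w)$, so
\begin{equation}\label{eq:hw}
(hw,w)\in M_U\qquad\text{for some } h\in A_\delta .
\end{equation}

Let $z\in\cH\cap U$. If $\pi_z=q$, then $z$ divides $w$ by \eqref{eq:hw}, whereas $\fa$ becomes the unit ideal after localizing at $(z)$. This contradicts $\fa\subset(w)$. Hence $\pi_z=p$ for all $z\in\cH\cap U$. Let $T$ be the set of twisted elements of $\cH\cap U$, and let $T'$ be the set of the others. The greatest common divisor of $\fa$ is
\[
g=\prod_{z\in T}z^\delta\cdot\prod_{z\in T'}z^{e_z},
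\]
and $w$ divides $g$. Thus \eqref{eq:hw} gives
\begin{equation}\label{eq:divides}
z^{e_z-\delta}\ \text{ divides }\ h+c_zz^\delta\qquad\text{for all } z\in T.
\end{equation}
If $e_z>2\delta$ for some $z\in T$, then $h=-c_zz^\delta$ for degree reasons. By \eqref{eq:divides} every element of $T$ divides $h$, so in this case $T=\{z\}$. We conclude that either $|T|=1$, or $e_z\le2\delta$ for all $z\in T$.

Finally, consider
\[
m=\Bigl(g,\ -\sum_{z\in T}\frac{g}{c_zz^\delta}\Bigr)\in F[U].
\]
For $z\in T'$, the form $\psi_z(m)=g$ is divisible by $z^{e_z}$. For $z\in T$, the form
\[
\psi_z(m)=-c_zz^\delta\sum_{z'\in T\setminus\{z\}}\frac{g}{c_{z'}(z')^\delta}
\]
is divisible by $z^{2\delta}$, and it is zero if $|T|=1$. In both cases $m\in M_U$. Hence $g\in\fa$, and $\fa=(g)$.
\end{proof}

\begin{theorem}\label{thm:doubling}
Consider a system on $V$ whose sheaf is locally free and does not split. Then for each integer $t\ge0$ with $6t+3\le\ell$, some subspace of $V$ of dimension at most $6t+2$ contains at least $2^{t+1}$ elements of $\cH$.
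\end{theorem}

\begin{proof}
We may assume that the system is normalized, and we use induction on $t$. If $|\cH|\le1$ then $M_V$ is free, so the case $t=0$ holds. Let $t\ge1$, so that $\ell\ge9$.

\medskip
\noindent\emph{Claim.} There is a subspace $U$ of dimension at most six such that a twist of $\cM|_{\VV(U)}$ is the sheaf of a system on $V/U$ in which each linear form is, up to scalars, the image of at least two elements of $\cH$.
\medskip

Suppose that $\dim U\le \ell-3$ and that no direction is principal on $U$. Lemma \ref{lem:match} then applies to every $y\in\cH\setminus U$, so the system given by Lemma \ref{lem:restrict} has the required property.

If $\delta>0$ there are only two directions. The sum of the two subspaces given by Lemma \ref{lem:bad} has dimension at most four, and neither direction is principal on it. Note that this case only requires $\ell\ge7$.

Let $\delta=0$. By Lemma \ref{lem:bad} there is a two-dimensional subspace $W$ on which some direction is not principal. In particular $\cH\cap W\ne\emptyset$. If at most two directions are principal on $W$, we add to $W$ the subspaces that Lemma \ref{lem:bad} provides for them. The sum has dimension at most six, and no direction is principal on it.

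Otherwise, we restrict to $\VV(W)$ by Lemma \ref{lem:restrict} and normalize. The new system on $V/W$ has $\delta>0$ by Lemma \ref{lem:three}. Its sheaf does not split, by Theorem \ref{thm:horrocks}, and $\dim V/W\ge7$. The first case yields a subspace of $V/W$ of dimension at most four, and we let $U$ be its preimage in $V$. This proves the claim.

The sheaf of the system on $V/U$ does not split, again by Theorem \ref{thm:horrocks}, and $\dim V/U\ge6(t-1)+3$. By induction, some subspace of $V/U$ of dimension at most $6t-4$ contains $2^t$ of its linear forms. The preimage of this subspace has dimension at most $6t+2$ and contains at least $2^{t+1}$ elements of $\cH$.
\end{proof}

As a first application, the Cohen-Macaulay property of certain three-generated ideals is a local matter.

\begin{corollary}
Let $n\ge2$, and let $f_1,f_2,f_3\in S$ be pairwise coprime products of linear forms defining a locally Cohen-Macaulay scheme of pure codimension two. If fewer than $2^{\lfloor(n+4)/6\rfloor}$ distinct linear factors of $f_1f_2f_3$ vanish at each point of $\PP^n$, then $S/(f_1,f_2,f_3)$ is Cohen-Macaulay.
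\end{corollary}

\begin{proof}
The syzygy module of $f_1,f_2,f_3$ is isomorphic to
\[
\{(p,q)\in S^2 : p\in(f_1),\ q\in(f_2),\ p+q\in(f_3)\}.
\]
This is the module $M_V$ of a system on $V=S_1$, and its sheaf is locally free by hypothesis. By Theorem \ref{thm:doubling} with $t=\lfloor(n-2)/6\rfloor$, the sheaf splits. Being reflexive, $M_V$ is then free.
\end{proof}

\section{Arrangement schemes and rank two bundles}\label{sec:bundles}

We now show that the results of Section \ref{sec:systems} apply to arrangement schemes. The first step is to produce a bundle.

\begin{proposition}\label{prop:subcanonical}
Let $Z\subset\PP^n$, $n\ge5$, be an arrangement scheme that is a local complete intersection. Then $\omega_Z\cong\cO_Z(k)$ for some integer $k$.
\end{proposition}

\begin{proof}
Each $Z_i$ is a complete intersection of dimension at least three. By Theorem \ref{thm:pic}, the line bundle $\omega_Z$ restricts on $Z_i$ to $\cO(k_i)$ for some $k_i$. Any two components have a line in common, so the $k_i$ have a common value $k$.

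Put $\cL=\omega_Z(-k)$ and choose a generating section $\sigma_i$ of $\cL|_{Z_i}$. It is unique up to a scalar, because $H^0(\cO_{Z_i})=K$. We scale $\sigma_i$ so that it agrees with $\sigma_1$ on the linear space $\Lambda_1\cap\Lambda_i$.

Let $U$ be a three-dimensional space of linear forms with $Z_U\neq\emptyset$. By Notation \ref{not:local} and Theorem \ref{thm:pic}, $\cL|_{Z_U}$ has a generating section $\sigma$. For each $Z_i\subset Z_U$ we have $\sigma|_{Z_i}=c_i\sigma_i$ with $c_i\in K^*$. Since $n\ge5$, there is a point in $\VV(U)\cap\Lambda_1$. At this point all these $\sigma_i$ take the same value as $\sigma_1$. Hence the $c_i$ are equal, and the $\sigma_i$ are the restrictions of one generating section of $\cL|_{Z_U}$.

Let $Z^\circ$ be the set of points $P\in Z$ such that the components through $P$ intersect in codimension at most three in $\PP^n$. It is open, and its complement has codimension at least two in $Z$. Near a point of $Z^\circ$, the scheme $Z$ agrees with some $Z_i$ or with some $Z_U$ as above. Since $\cO_Z\to\bigoplus_i\cO_{Z_i}$ is injective, the $\sigma_i$ glue to a generating section of $\cL$ over $Z^\circ$. As $Z$ is locally Cohen-Macaulay, this section extends to $Z$. Its zero locus is locally defined by one equation and has codimension at least two, so it is empty.
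\end{proof}

\begin{proposition}\label{prop:conormal}
Let $Z$ be as in Proposition \ref{prop:subcanonical}, and let $\Lambda=\Lambda_1$ be any of its components. Then $\cI_Z\otimes\cO_\Lambda$ is the sheaf of a system on $S_1/U_1$, whose linear forms define the hyperplanes of $\Lambda$ of the form $\Lambda\cap\Lambda_i$. This sheaf is locally free, and if it splits then $Z$ is a complete intersection.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:subcanonical} and Theorem \ref{thm:serre}, we have $\cI_Z\otimes\cO_\Lambda\cong\cE^*|_\Lambda$ for a rank two bundle $\cE$. Together with Theorem \ref{thm:horrocks}, this gives the last sentence.

Put $F=I_{U_1}/U_1I_{U_1}$, a two-dimensional graded vector space. The inclusion $\cI_Z\subset\cI_{Z_1}$ induces a map
\begin{equation}\label{eq:conormal}
\cI_Z\otimes\cO_\Lambda\longrightarrow F\otimes\cO_\Lambda .
\end{equation}
It is an isomorphism away from the other components, hence it is injective. Suppose that $\Lambda\cap\Lambda_i=\VV(U_1+Ky)$ is a hyperplane of $\Lambda$. Let $\bar y$ be the class of $y$ in $S_1/U_1$, and let $M_{\bar y}$ be the image of
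\[
I_{U_1+Ky}\subset I_{U_1}\otimes_KK[y]\longrightarrow F[\bar y].
\]
By Notation \ref{not:local}, $M_{\bar y}$ generates the image of \eqref{eq:conormal} at the generic point of this hyperplane. So the image agrees in codimension one with the sheaf defined by the modules $M_{\bar y}$. Both are reflexive, so they are equal.
\end{proof}

\section{The complete intersection property for many arrangement schemes}\label{sec:main}

Our main result is a more precise form of Theorem \ref{thm:intro}(i). It suffices to control the singularities along one component and in one codimension.

\begin{theorem}\label{thm:main}
Let $Z\subset\PP^n$, $n\ge5$, be an arrangement scheme that is a local complete intersection, and let $\Lambda$ be one of its components. Let $s\ge1$ be an integer with $6s-2\le n$. Assume that no linear subspace of $\Lambda$ of codimension $6s-2$ in $\PP^n$ lies on more than $2^s$ components of $Z$. Then $Z$ is a complete intersection.
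\end{theorem}

\begin{proof}
Suppose that $Z$ is not a complete intersection. Proposition \ref{prop:conormal} gives a system on a space of dimension $\ell=n-1$ whose sheaf is locally free and does not split. Put $t=s-1$, so that $6t+3\le\ell$. By Theorem \ref{thm:doubling}, some subspace $X\subset\Lambda$ of codimension $6s-4$ in $\Lambda$ lies on at least $2^s$ distinct hyperplanes of the form $\Lambda\cap\Lambda_i$. Then $X$ has codimension $6s-2$ in $\PP^n$. Counting $\Lambda$ itself, it lies on more than $2^s$ components, a contradiction.
\end{proof}

Theorem \ref{thm:intro}(i) follows by taking $s=\lfloor(n+2)/6\rfloor$. Part (ii) is the next statement.

\begin{theorem}\label{thm:products}
Let $Z\subset\PP^n$, $n\ge5$, be an arrangement scheme that is cut out near each of its points by two products of linear forms. Then $Z$ is a complete intersection.
\end{theorem}

\begin{proof}
Consider the system of Proposition \ref{prop:conormal}, and let $P\in\Lambda$. Write the two local equations of $Z$ at $P$ as $f_0f'$ and $g_0g'$, where $f_0$ and $g_0$ collect the linear factors that lie in $U_1$. Then $\fq_1=(f_0,g_0)$, so the classes $\varepsilon_1,\varepsilon_2$ of $f_0,g_0$ form a homogeneous basis of $F$. Near $P$, the image of \eqref{eq:conormal} is generated by $f'|_\Lambda\,\varepsilon_1$ and $g'|_\Lambda\,\varepsilon_2$. Thus for each $y\in\cH$ vanishing at $P$, the module $M_y$ has a basis $y^a\varepsilon_1,\ y^b\varepsilon_2$. After normalization, therefore, the linear forms vanishing at $P$ are not twisted and have at most two directions among them.

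Since $\dim\Lambda\ge3$, any three hyperplanes of $\Lambda$ have a common point. So at most two directions occur in the whole normalized system, and no linear form is twisted. In suitable coordinates on $F$, the module $M_V$ is then a direct sum of two principal ideals. Hence the sheaf splits, and Proposition \ref{prop:conormal} finishes the proof.
\end{proof}

\section{Illustrative examples related to Theorems \ref{thm:main} and \ref{thm:products}}\label{sec:examples}

In $\PP^3$, two skew lines show that Theorem \ref{thm:products} needs a bound on $n$. In $\PP^4$ any two planes meet, so the local hypothesis constrains every pair of components. Nevertheless the theorem fails there as well.

\begin{example}\label{ex:dP}
Let $n=4$, and let $X$ be a smooth intersection of two quadrics in the projective space of linear forms. This quartic del Pezzo surface contains sixteen lines. Each of them meets five others, no three meet pairwise, and two skew ones are both met by exactly two others (see \cite[Chapter IV]{Ma}). Let $U_1,\dots,U_{16}$ be the corresponding two-dimensional spaces of linear forms, and let $Z\subset\PP^4$ be the reduced union of the planes $\VV(U_i)$.

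Let $U$ be the space of linear forms vanishing at a point of $Z$. The components through this point correspond to the lines of $X$ in a hyperplane section, so there are at most four. Suppose that two of these lines are skew. Then the hyperplane also contains their two transversals, and the four lines form a skew quadrilateral. If its vertices are $a_1,b_1,a_2,b_2$ in cyclic order, then
\[
I_U=\bigcap_{i,j}(a_i,b_j)=(a_1a_2,\ b_1b_2).
\]
Otherwise there are two incident lines or a single line, and $I_U$ has the form $(a,b_1b_2)$ or $(a,b)$. Thus $Z$ is locally cut out by two products of linear forms, and no point lies on more than four components.

A general hyperplane section of $Z$ consists of $16$ lines with $40$ nodes, so its arithmetic genus is $25$. A complete intersection curve of degree $16$ in $\PP^3$ has genus $33$, $49$ or $105$. Hence $Z$ is not a complete intersection.
\end{example}

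The proof of Proposition \ref{prop:subcanonical} requires $n\ge5$. The next example shows that assuming its conclusion does not rescue Theorem \ref{thm:products} in $\PP^4$.

\begin{example}
Let $K$ have characteristic two. Choose distinct $t_1,\dots,t_5\in K$, and consider the $2\times3$ matrices of rank one
\[
g_i=\prod_{j\ne i}(t_i-t_j)^{-1}\cdot
\begin{bmatrix}1&t_i&t_i^2\\ t_i&t_i^2&t_i^3\end{bmatrix}.
\]
By Lagrange interpolation, $g_1+\dots+g_5=0$. So the additive group $G$ that they generate consists of $0$, the five $g_i$, and the ten sums $g_i+g_j$. Write the coordinates of $\PP^4$ as $(x,y)\in K^3\times K^2$, and let $Z$ be the union of the sixteen planes $y=gx$, for $g\in G$.

The components through a point $(x,y)\in Z$ form a coset of the subgroup $\{g\in G: gx=0\}$. At most two of the $g_i$ kill $x$, and $g_i+g_j$ kills $x$ only if both $g_i$ and $g_j$ do. So this subgroup is $0$, $\langle g_i\rangle$ or $\langle g_i,g_j\rangle$. The local equations and the sectional genus are then those of Example \ref{ex:dP}, and $Z$ is not a complete intersection.

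The projection $(x,y)\mapsto x$ makes the Cohen-Macaulay scheme $Z$ finite and flat over $\PP^2$. It is the closure of a subgroup of the generic fiber of the vector bundle $\cO(1)^2$, so by flatness it is a subgroup scheme. The relative dualizing sheaf of a finite locally free group scheme is pulled back from the base \cite{P}. Hence $\omega_Z\cong\cO_Z(k)$, and the sectional genus gives $k=2$. By Theorem \ref{thm:serre}, $Z$ is the zero scheme of a section of an indecomposable rank two bundle with $c_1=7$ and $c_2=16$. These are the Chern classes of a twist of the Horrocks--Mumford bundle \cite{HM}. For earlier rank two bundles on $\PP^4$ in positive characteristic, see \cite{MK}.
\end{example}

\section{Jacobian schemes and open problems}\label{sec:jacobian}

In this section $K$ has characteristic zero. If $J$ is the Jacobian ideal of a hyperplane arrangement, then Theorem \ref{thm:intro} applies to any intersection of primary components of $J^{top}$ or of $\sqrt J$ that is a local complete intersection and satisfies (i) or (ii).

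For hypersurface arrangements with smooth pairwise intersections, \cite[Theorem 5.2]{MN} gives a condition under which $J^{top}$ is ACM. That paper is motivated by the question of when an arrangement is \emph{free}, that is, when $S/J$ itself is Cohen-Macaulay of codimension two. For these arrangements the question reduces to the case of hyperplanes.

\begin{proposition}
Let $n\ge3$ and $s\ge2$. Let $f=f_1\cdots f_s$ define a hypersurface arrangement in $\PP^n$ in which any two members meet in a smooth complete intersection of codimension two. If some $f_i$ is not linear, then $J\ne J^{top}$. In particular, the arrangement is not free.
\end{proposition}

\begin{proof}
Let $d=\deg f$, and let $e\ge2$ be the largest degree of a factor, say $e=\deg f_1$. Choose a linear functional $\varphi$ on $S_e$ with $\varphi(f_1)\neq0$, and extend it by zero in the other degrees. The form
\[
g=\sum_{k=1}^s\varphi(f_k)\,\frac f{f_k}
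\]
has degree $d-e$ and is non-zero modulo $f_1$. Since $J$ is generated in degree $d-1$, we have $g\notin J$. We show that $g\in J_\fp$ for each height two prime $\fp\supset J$.

Each $f_k$ has at most finitely many singular points \cite[Lemma 3.2]{MN}, so $\fp$ contains two factors $f_i$ and $f_j$. A smooth complete intersection of positive dimension has a prime ideal. Hence any two factors in $\fp$ generate $\fp$. So if $\fp$ contains more than two factors, they all have the same degree and are linear combinations of $f_i$ and $f_j$.

Some $2$-minor of the Jacobian matrix of $(f_i,f_j)$ is a unit in $S_\fp$. Thus there is a $K$-derivation $\theta$ of $S_\fp$ with $\theta(f_i)=\varphi(f_i)$ and $\theta(f_j)=\varphi(f_j)$. By linearity, $\theta(f_k)=\varphi(f_k)$ for every $f_k\in\fp$. For the other factors, $f/f_k\in fS_\fp$. Therefore $g\equiv\theta(f)$ modulo $fS_\fp$. Both $f$ and $\theta(f)$ lie in $J_\fp$, and so does $g$.
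\end{proof}

By Theorem \ref{thm:main}, an arrangement scheme contradicting Hartshorne's conjecture in high dimension would have extremely singular points on every component. Our method does not exclude this.

\begin{problem}\label{prob:uniform}
Is there an integer $n_0$ such that, for $n\ge n_0$, every arrangement scheme in $\PP^n$ that is a local complete intersection is a complete intersection? By Example \ref{ex:dP}, one needs $n_0\ge5$.
\end{problem}

\begin{problem}
Does Theorem \ref{thm:main} extend to unions of linear spaces of any fixed codimension, with constants depending on the codimension?
\end{problem}

\begin{thebibliography}{99}

\bibitem{A} E. Arrondo, \emph{A home-made Hartshorne--Serre correspondence}, Rev. Mat. Complut. \textbf{20} (2007), 423--443.

\bibitem{BV} W. Barth and A. Van de Ven, \emph{A decomposability criterion for algebraic 2-bundles on projective spaces}, Invent. Math. \textbf{25} (1974), 91--106.

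\bibitem{DS} Z. Dvir and A. Shpilka, \emph{Locally decodable codes with two queries and polynomial identity testing for depth 3 circuits}, SIAM J. Comput. \textbf{36} (2007), 1404--1434.

\bibitem{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{H} R. Hartshorne, \emph{Varieties of small codimension in projective space}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1017--1032.

\bibitem{HS} A. Holme and M. Schneider, \emph{A computer aided approach to codimension 2 subvarieties of $\PP_n$, $n\ge6$}, J. Reine Angew. Math. \textbf{357} (1985), 205--220.

\bibitem{Ho} G. Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) \textbf{14} (1964), 689--713.

\bibitem{HM} G. Horrocks and D. Mumford, \emph{A rank 2 vector bundle on $\PP^4$ with 15,000 symmetries}, Topology \textbf{12} (1973), 63--81.

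\bibitem{Kl} A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. \textbf{35} (1990), 337--375.

\bibitem{Ma} Yu. Manin, \emph{Cubic forms}, second edition, North-Holland, 1986.

\bibitem{MN} J. Migliore and U. Nagel, \emph{Jacobian schemes arising from hypersurface arrangements in $\PP^n$}, arXiv:2312.01192.

\bibitem{MNS} J. Migliore, U. Nagel and H. Schenck, \emph{Schemes supported on the singular locus of a hyperplane arrangement in $\PP^n$}, arXiv:1908.03939.

\bibitem{MK} N. Mohan Kumar, \emph{Construction of rank two vector bundles on $\PP^4$ in positive characteristic}, Invent. Math. \textbf{130} (1997), 277--286.

\bibitem{P} B. Pareigis, \emph{When Hopf algebras are Frobenius algebras}, J. Algebra \textbf{18} (1971), 588--596.

\bibitem{R} Z. Ran, \emph{On projective varieties of codimension 2}, Invent. Math. \textbf{73} (1983), 333--336.

\bibitem{SS} N. Saxena and C. Seshadhri, \emph{An almost optimal rank bound for depth-3 identities}, SIAM J. Comput. \textbf{40} (2011), 200--224.

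\bibitem{Y} M. Yoshinaga, \emph{Characterization of a free arrangement and conjecture of Edelman and Reiner}, Invent. Math. \textbf{157} (2004), 449--454.

\bibitem{Z} G. Ziegler, \emph{Multiarrangements of hyperplanes and their freeness}, in: Singularities, Contemp. Math. \textbf{90} (1989), 345--359.

\end{thebibliography}

\end{document}
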